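\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bta}{{\boldsymbol\tau}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\Loc}{{\rm Locsys}^{tame}}
\newcommand{\Hig}{{\rm Higgs}^{tame}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
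\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\title[A Short Proof of the Tame Parahoric Correspondence]{A Short Proof of the Tame Parahoric Nonabelian Hodge Correspondence in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a reductive group and a smooth projective curve $X$ in characteristic $p$. Li--Sun showed that tame parahoric local systems on $X$ form a twisted version of a union of stacks of parahoric Higgs bundles on the Frobenius twist $X'$. We give a short proof of their theorem. The twisting torsor has nonempty fibers because the additive group has no proper open subgroup, and the Higgs side is identified by cutting out horizontal sections with eigenfunctions of $z\partial_z$.
\end{abstract}

\maketitle

\section{Introduction}

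\subsection{Background}
Over the complex numbers, Simpson matched filtered local systems on a punctured curve with tame filtered Higgs bundles \cite{Si}. In characteristic $p$ the comparison is algebraic, and it goes back to Ogus--Vologodsky \cite{OV}. On a projective curve $X$, Groechenig (for $GL_n$) and Chen--Zhu (for reductive groups) showed that local systems on $X$ and Higgs bundles on the Frobenius twist $X'$ become isomorphic \'etale locally over the Hitchin base \cite{Gr,CZ}. Shen allowed logarithmic poles under a condition on the residues \cite{Sh1}. Li--Sun then treated arbitrary residues and parahoric structure groups \cite{LS}, and their theorem is the subject of this paper.

More recently, de Cataldo--Zhang gave a logarithmic correspondence without parahoric structures, over a cover of the Hitchin base \cite{dCZ}. For vector bundles, Barz gave one using root stacks \cite{Ba}, and Shen gave a parabolic one that respects semistability \cite{Sh2}. To our knowledge, the only proof for general parahoric groups is the original one. It has three substantial steps:
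\begin{enumerate}
\item Connections on a formal disc are normalized order by order, over the ground field and over Artinian rings \cite[\S 4]{LS}.
\item The twisting torsor is shown to have nonempty fibers by means of a four-term sequence of \'etale sheaves, a gerbe, and the cohomological argument of Chen--Zhu \cite[\S\S 5.3--5.4]{LS}.
\item Parahoric torsors, Higgs bundles and connections are transported to a ramified Galois cover of $X$, following Balaji--Seshadri \cite[\S\S 3, 5.6]{LS}.
\end{enumerate}
We replace each of the first two steps by an argument of a few lines. Of the third we keep only a formula for the points of a parahoric group scheme, which we prove. No result of \cite{LS} is used.

\subsection{Main Results}
Let $k$ be an algebraically closed field of characteristic $p$. Let $X$ be a smooth connected projective curve over $k$, with a reduced divisor $D$ and Frobenius morphism $Fr:X\to X'$. Put $\sL=\Omega_X(D)$ and $\sL'=\Omega_{X'}(D')$. Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$. We fix tame weights $\bth=\{\theta_x\}_{x\in D}$, with parahoric group scheme $\cP_\bth$.

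The paper \cite{LS} relies on the constructions of \cite{CZ}, where $p\nmid |W|$. We assume, as in \cite{dCZ}, that \emph{either $p\nmid|W|$ or $G$ is a product of general linear groups}. This is used only for the standard facts on regular centralizers, which are needed to state the theorem, and for the connectedness of one centralizer, which is also used in \cite[\S\S 4.3--4.4]{LS}.

\subsubsection{Local Case}
We do not need, and do not reprove, the classification of all connections on a formal disc \cite[Theorem 1.1]{LS}. The following statement is enough.

\begin{prop}[Proposition~\ref{standard}]
\'Etale locally near a point of $D$, every family of tame $\cP_\bth$-local systems with zero $p$-curvature is isomorphic to $d-\tau\frac{dz}{z}$ for some $\tau\in\ft_{\mathbb F_p}$.
\end{prop}

The reason is that a connection with zero $p$-curvature acts diagonalizably on functions. The zero scheme of a suitable set of eigenfunctions is then an \'etale horizontal section.

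\subsubsection{Global Case}
A point $b$ of the Hitchin base $B=B_{\sL'}$ determines a commutative group scheme $J_b$ with connection on $X$, and a tautological section $\sigma_b$ of $\Lie J_b\otimes Fr^*\sL'$ (see \S\ref{pre}). We consider four stacks over $B$:
\begin{itemize}
\item $\cA$ and $\cH$ classify tame $J_b$-local systems with $p$-curvature $0$ and $\sigma_b$ respectively;
\item $\Loc_{\cP_\bth}$ classifies tame $\cP_\bth$-local systems;
\item $\cX$ classifies tame $\cP_\bth$-local systems $E$ with zero $p$-curvature, together with a horizontal section $\Psi$ of $\Ad(E)\otimes Fr^*\sL'$.
\end{itemize}
Given elements $\bta=\{\tau_x\}_{x\in D}$ of $\ft_{\mathbb F_p}=X_*(T)\otimes\mathbb F_p$, let $\cX_\bta\subseteq\cX$ be the locus where the residue at each $x$ has type $\tau_x$ (see \S\ref{types}). Choose cocharacters $\bla=\{\lambda_x\}$ lifting $\bta$, and let $G'_{\bth+\bta}$ be the parahoric group scheme on $X'$ with weights $(\bth+\bla)/p$.

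\begin{thm}[Theorem~\ref{main} and Proposition~\ref{structure}]
The stack $\cH$ is an $\cA$-torsor, smooth and surjective over $B$, and twisting gives a canonical isomorphism of $B$-stacks
\[
\cH\times^{\cA}\cX\xrightarrow{\ \sim\ }\Loc_{\cP_\bth}.
\]
Moreover, with $\bta$ running over representatives of the residue types,
\[
\cX=\coprod_{\bta}\cX_\bta,\qquad \cX_\bta\cong\Hig_{G'_{\bth+\bta}}(X').
\]
\end{thm}

This is \cite[Theorem 1.4]{LS}, and the case $\bth=0$ is \cite[Theorem 1.2, Proposition 1.3]{LS}. The refinement over an \'etale cover of $B$ given in \cite[\S 5.4]{LS} is Proposition~\ref{ext} below.

The main point is the surjectivity of $\cH\to B$. Consider the scalars $c$ for which $c\sigma_b$ is a $p$-curvature. They form a subgroup of $k$, and this subgroup is open by a deformation argument. Hence it contains $1$.

Several ingredients come from earlier work. The twisting construction and the smoothness of the $p$-curvature map are due to Chen--Zhu \cite{CZ}, and to Li--Sun in the logarithmic case. The comparison of a connection with a model is the strategy of \cite[\S 5.5]{LS}; for $GL_n$, Shen carries it out by Lagrange interpolation \cite{Sh2}. Lemma~\ref{points} is a variant of descriptions in \cite{BS,Boa}, and Lemma~\ref{slice} borrows the idea of Luna's slices \cite{Lu}. Scaling the $p$-curvature equation by a parameter is familiar from the conjugate moduli stack, see \cite{LL}. Our contribution is to deduce surjectivity from smoothness, and to obtain the standard form in families from a slice.

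\subsection{Structure of the Paper}
Connections and regular centralizers are recalled in \S\ref{pre}. In \S\ref{parahoric} we describe the points of a parahoric group scheme and draw two consequences. The standard form is proved in \S\ref{local}, and the correspondence in \S\ref{global}.

\section{Preliminaries}\label{pre}
All our moduli problems are locally of finite presentation, so test schemes $S$ are taken affine of finite type over $k$. We write $X_S=X\times S$, and identify the \'etale sites of $X_S$ and $X'_S$ through $Fr$.

\subsection*{\textbf{Charts}}
A \emph{chart} is an affine open set $U\subseteq X$ with an \'etale function $z:U\to\mathbb A^1$ whose zero locus is $D\cap U$. Any finite set of points lies in a chart: prescribe the $1$-jets of a rational function there, and shrink. In particular, two charts cover $X$.

On a chart, $dz/z$ generates $\sL$, and the dual vector field $\delta=z\partial_z$ satisfies $\delta^p=\delta$. Let $z'$ be the corresponding coordinate on $U'$, and trivialize $Fr^*\sL'$ by $dz'/z'$. If $\Spec R'$ is \'etale over $U'_S$, its pullback to $U_S$ has coordinate ring
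\begin{equation}\label{frob}
R=R'[z]/(z^p-z')=\bigoplus_{i=0}^{p-1}z^iR',
\end{equation}
and $\delta$ acts on $z^iR'$ by $i$. Thus $\ker\delta=R'$.

\subsection*{\textbf{Tame Local Systems}}
Let $Y$ be smooth and affine over $X_S$. A \emph{connection} on $Y$ is an $\cO_S$-linear derivation $\cO_Y\to\cO_Y\otimes\sL$ extending $d$. On a chart, it is a vector field $\delta_Y$ lifting $\delta$. The vertical vector fields
\[
\psi_Y=\delta_Y^p-\delta_Y
\]
glue to one with values in $Fr^*\sL'$, the \emph{$p$-curvature} (compare \cite[\S 5]{Ka}). We say that $Y$ is \emph{$p$-flat} if $\psi_Y=0$. Every Frobenius pullback has a canonical $p$-flat connection.

A morphism is \emph{horizontal} if it respects the connections. By flatness, horizontality and equality of morphisms can be tested away from $D$. A product $Y_1\times_{X_S}Y_2$ carries a connection with $p$-curvature $(\psi_{Y_1},\psi_{Y_2})$.

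Let $\cG$ be a smooth affine group scheme over $X_S$ with a $p$-flat connection for which multiplication is horizontal. If $\cG$ acts horizontally on $Y$, then $\delta_Y$ preserves the invariant functions. So the connection and its $p$-curvature descend to quotients such as contracted products.

A \emph{tame $\cG$-local system} is a right $\cG$-torsor $E$ with a connection for which the action is horizontal. Differentiating the action $f\mapsto f\circ g^{-1}$ identifies $\Ad(E)=\Lie\Aut(E)$ with the restricted Lie algebra of invariant vertical vector fields. Hence the connections on $E$ form a torsor under $\Ad(E)\otimes\sL$. The bundle $\Ad(E)$ has the connection $[\delta_E,-]$, and $\psi_E$ is a horizontal section of $\Ad(E)\otimes Fr^*\sL'$. On the trivial torsor we write $d-A\frac{dz}{z}$ for $\delta_\cG-A$. The gauge action is $g*A=\delta(g)g^{-1}+\Ad(g)A$.

For a group scheme $\cG'$ on $X'$, the stack $\Hig_{\cG'}(X')$ classifies $\cG'$-torsors $E'$ with a section of $\Ad(E')\otimes\sL'$.

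\subsection*{\textbf{Regular Centralizers}}
We use the following facts from \cite[\S 2.1]{Ngo} and \cite[\S 2]{CZ}.
\begin{itemize}
\item The quotient $\fc=\Spec k[\fg]^G$ is an affine space isomorphic to $\ft/W$. Let $\chi:\fg\to\fc$ be the projection.
\item There is a smooth commutative affine group scheme $J\to\fc$, which is a torus over a dense open set. There is also a $G$-equivariant homomorphism $a:\chi^*J\to G\times\fg$, whose fiber $a_\phi$ takes values in the centralizer of $\phi$.
\item There is a section $\sigma$ of $\Lie J$ with $da_\phi(\sigma)=\phi$.
\end{itemize}
For $GL_n$ in any characteristic, the fiber of $J$ at a polynomial $q$ is $(k[t]/q)^\times$, with $a_\phi(f)=f(\phi)$ and $\sigma=t$.

These data are compatible with scaling, so they can be twisted by $\sL'$. The \emph{Hitchin base} $B$ is the affine space of sections of $\fc_{\sL'}$. A point $b\in B(S)$ gives a group scheme $J'_b$ on $X'_S$ and a section of $\Lie J'_b\otimes\sL'$. We denote their Frobenius pullbacks by $J_b$ and $\sigma_b$ (they correspond to $J^p$ and $\tau'$ in \cite{LS}). The section $\sigma_b$ is horizontal for the canonical connection.

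\subsection*{\textbf{Parahoric Group Schemes}}
A \emph{weight} is an element $\theta\in X_*(T)\otimes\mathbb Q$. It is \emph{tame} if $n\theta$ is integral for some $n$ prime to $p$; it then has an image in $\ft_{\mathbb F_p}$, also written $\theta$. Put $\cO=k[[z]]$ and $\mathcal K=k((z))$. For any weight, let $\cP_\theta(\cO)\subseteq G(\mathcal K)$ be generated by $T(\cO)$ and the root groups $U_\alpha(z^{\lceil-\alpha(\theta)\rceil}\cO)$.

The group scheme $\cP_\bth$ is the smooth affine group scheme on $X$ that equals $G$ away from $D$ and has $\cP_{\theta_x}(\cO)$ as its points over the completed local ring at $x$. It is unique, because a smooth affine $\cO$-scheme is determined by its generic fiber and its set of $\cO$-points \cite[\S 1.7]{BT}. We write $\cP_\theta$ for the same construction on $(\mathbb A^1,0)$, and $\fp_\theta$ for its Lie algebra. On a chart meeting $D$ only at $x$, the scheme $\cP_\bth$ is the pullback of $\cP_{\theta_x}$. A prime denotes the same objects in the coordinate $z'$.

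\section{Parahoric Groups and Frobenius}\label{parahoric}

\subsection{Points}
Let $\theta$ be any weight, and choose $n\geq1$ such that $\nu=n\theta$ is integral. We allow $p\mid n$. Let $L_\theta$ be the neutral component of the centralizer $Z_G(\nu(\mu_n))$. For a $k[z]$-algebra $R$, put $\widetilde R=R[w]/(w^n-z)$ and $z^\theta=\nu(w)$.

\begin{lem}\label{points}
Suppose that $R$ has no $z$-torsion. Then $\cP_\theta(R)$ consists of the elements $g\in G(R[1/z])$ such that
\begin{enumerate}
\item $z^\theta gz^{-\theta}\in G(\widetilde R)$;
\item its reduction $\ev(g)$ modulo $w$, which automatically centralizes $\nu(\mu_n)$, lies in $L_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The Weil restriction $R\mapsto G(\widetilde R)$ is smooth and affine over $\mathbb A^1$. Let $\cQ$ be the subgroup scheme defined by $h(\zeta w)=\nu(\zeta)h(w)\nu(\zeta)^{-1}$ for $\zeta\in\mu_n$. It is smooth, because the fixed locus of a diagonalizable group on a smooth affine scheme is smooth \cite[A.8.10]{CGP}. After inverting $z$, the equation says that $g=z^{-\theta}hz^\theta$ is $\mu_n$-invariant, that is, $g\in G(R[1/z])$. Thus $\cQ(R)$ is the group defined by (1).

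On the fiber over $z=0$, the map $\ev:h\mapsto h(0)$ is a retraction onto $Z_G(\nu(\mu_n))$. The family $h(tw)$, $t\in\mathbb A^1$, joins $h$ to $h(0)$. Hence the neutral component of this fiber is $\ev^{-1}(L_\theta)$. The other components form a Cartier divisor in $\cQ$. Removing it leaves a smooth affine group scheme $\cQ^\circ$, whose points are given by (1) and (2).

It remains to prove $\cQ^\circ(\cO)=\cP_\theta(\cO)$. The subgroups generating $\cP_\theta(\cO)$ satisfy (1), and their images under $\ev$ are $T$, $U_\alpha$ or $1$, which are connected. So they lie in $\cQ^\circ(\cO)$. Conversely, let $g\in\cQ^\circ(\cO)$ have $\ev(g)$ in the big cell $C=U^-TU^+$ of $G$. Then $z^\theta gz^{-\theta}\in C(k[[w]])$. So the big cell coordinates of $g$ lie in $T(k[[w]])$ and $w^{-n\alpha(\theta)}k[[w]]$. They are also defined over $\mathcal K$, whence $g\in\cP_\theta(\cO)$. Such elements generate $\cQ^\circ(\cO)$, since the dense open set $C\cap L_\theta$ generates $L_\theta$.
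\end{proof}

Applying the lemma to dual numbers, we find
\begin{equation}\label{lie}
\fp_\theta(R)=\{A\in\fg(R[1/z]) : \Ad(z^\theta)A\in\fg(\widetilde R)\}
=\ft(R)\oplus\bigoplus_\alpha z^{\lceil-\alpha(\theta)\rceil}\fg_\alpha(R).
\end{equation}

The group $\cP_\theta(\cO)$ is stable under $z\mapsto cz$ for $c\in k^\times$. By uniqueness, so is the subring $k[\cP_\theta]\subseteq k[G][z^{\pm1}]$, which is therefore graded by the degree in $z$. This gives an action of $\Gm$ on $\cP_\theta$, called \emph{rotation}. It also shows that $\delta$ preserves $k[\cP_\theta]$. Hence the trivial connection on $G\times(X\setminus D)$ extends to a $p$-flat connection on $\cP_\bth$, and this is the one that defines tame $\cP_\bth$-local systems.

\subsection{Horizontal Sections}
By \eqref{frob}, the next lemma says that the horizontal sections of $\cP_\theta$ are the sections of $\cP'_{\theta/p}$.

\begin{lem}\label{descent}
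Let $\theta$ be tame, let $R'$ be a $k[z']$-algebra without $z'$-torsion, and put $R=R'[z]/(z^p-z')$. Then
\[
\cP_\theta(R)\cap G(R'[1/z'])=\cP'_{\theta/p}(R'),\qquad
\fp_\theta(R)\cap \fg(R'[1/z'])=\fp'_{\theta/p}(R').
\]
\end{lem}

\begin{proof}
Use a denominator $n$ prime to $p$ for $\theta$, and the denominator $pn$ for $\theta/p$. Then
\[
R[w]/(w^n-z)=R'[w]/(w^{pn}-z'),\qquad z^\theta=\nu(w)=(z')^{\theta/p}.
\]
So condition (1) of Lemma~\ref{points} is the same on both sides, and the claim for Lie algebras follows. For condition (2), we must show that $M=L_\theta\cap Z_G(\nu(\mu_{pn}))$ equals $L_{\theta/p}$, that is, that $M$ is connected.

Since $\mu_{pn}=\mu_p\times\mu_n$, we have $M=Z_{L_\theta}(\nu(\mu_p))$. If $G$ is a product of general linear groups, so is $M$. Otherwise we are in an easy case of a theorem of Steinberg \cite{St}, which is proved as follows. The group $W_M=N_M(T)/T\subseteq W$ has order prime to $p$ and fixes $\nu$ modulo $p$. So $\nu_1=\sum_{u\in W_M}u\nu$ satisfies $\nu_1(\mu_p)=\nu(\mu_p)$. The centralizer of the torus $\nu_1(\Gm)$ in $L_\theta$ is connected, lies in $M$, and contains $N_M(T)$. By conjugacy of maximal tori, $N_M(T)$ meets every component of $M$.
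\end{proof}

\subsection{Action of Regular Centralizers}

\begin{lem}\label{action}
Let $E$ be a tame $\cP_\bth$-local system on $X_S$, and let $\Psi$ be a horizontal section of $\Ad(E)\otimes Fr^*\sL'$. Then $\chi(\Psi)=Fr^*b$ for a unique $b\in B(S)$. Moreover, $a$ extends across $D$ to a homomorphism $a_\Psi:J_b\to\Aut(E,\Psi)$ with $da_\Psi(\sigma_b)=\Psi$, and the resulting action of $J_b$ on $E$ is horizontal.
\end{lem}

\begin{proof}
Let $R$ have no $z$-torsion, let $\phi\in\fp_\theta(R)$, and put $\tilde\phi=\Ad(z^\theta)\phi\in\fg(\widetilde R)$. The coordinates of $\chi(\phi)=\chi(\tilde\phi)$ lie in $R[1/z]\cap\widetilde R=R$. For $j\in J_{\chi(\phi)}(R)$ we have
\[
z^\theta a_\phi(j)z^{-\theta}=a_{\tilde\phi}(j)\in G(\widetilde R).
\]
Taking the universal $\phi$ and $j$, we obtain morphisms $\fp_\theta\to\fc$ and $\fp_\theta\times_\fc J\to\cQ$.

Over $z=0$, the source of the second morphism is smooth over the vector space $\fp_\theta|_0$. This space contains $\ft$, so it maps onto $\fc$, and the general fiber over it is a torus. The source is therefore irreducible, and it contains the unit section. Hence the morphism lands in $\cQ^\circ=\cP_\theta$.

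Thus $\chi(\Psi)$ and $a_\Psi$ extend across $D$, and the remaining claims can be tested on charts disjoint from $D$. There $\Psi$ is a horizontal equivariant map $E\to\fg$, and the action is $(j,e)\mapsto e\cdot a_{\Psi(e)}(j)$. The morphisms $\chi$ and $a$ are defined over $k$, so they are horizontal. Hence $\chi(\Psi)$ is horizontal and descends to $X'_S$ by \eqref{frob}, and the action is horizontal.
\end{proof}

The point $b$ defines the morphism $\cX\to B$. Taking $\Psi=\psi_E$, it also defines the \emph{$p$-Hitchin morphism} $\Loc_{\cP_\bth}\to B$.

\section{Local Systems with Zero $p$-Curvature}\label{local}

\subsection{Horizontal Slices}

\begin{lem}\label{slice}
Let $U$ be a chart, and let $Y$ be smooth and affine over $U_S$ with a $p$-flat connection. Let $y\in Y(k)$. Suppose that $z(y)\neq0$, or that the vector field $\delta_Y$ vanishes at $y$. Then, \'etale locally on $U_S$, there is a horizontal section of $Y$ through $y$.
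\end{lem}

\begin{proof}
Since $\delta_Y^p=\delta_Y$, the ring $\cO(Y)$ is spanned by eigenfunctions, with eigenvalues in $\{0,\dots,p-1\}$. Choose eigenfunctions $f_1,\dots,f_m$ whose differentials form a basis of $\Omega_{Y/U_S}$ at $y$.

We can arrange that they vanish at $y$. Suppose that $\delta_Yf=if$. If $z(y)\neq0$ or $i=0$, subtract a scalar multiple of $z^i$ from $f$. This changes neither the eigenvalue nor the relative differential. Otherwise $if(y)=(\delta_Yf)(y)=0$, so $f(y)=0$ already.

The subscheme $V=\{f_1=\dots=f_m=0\}$ is \'etale over $U_S$ near $y$, and its ideal is stable under $\delta_Y$. The induced vector field on $V$ is the unique lift of $\delta$. So the inclusion $V\to Y$ is the required section.
\end{proof}

\subsection{Standard Form}\label{types}
Fix $x\in D$. Write $\theta=\theta_x$, and take its denominator $n$ prime to $p$, so that $\delta=n^{-1}w\partial_w$. For a section $g$ of $\cP_\theta$ and $h=z^\theta gz^{-\theta}$, we have
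\begin{equation}\label{gauge}
\theta+\Ad(z^\theta)(g*A)=h*\bigl(\theta+\Ad(z^\theta)A\bigr),
\end{equation}
since both sides equal $(z^\theta g)*A$. Let $\ev(A)\in\Lie L_\theta$ be the reduction of $\Ad(z^\theta)A$ modulo $w$. As $\delta(h)h^{-1}$ vanishes modulo $w$, the adjoint $L_\theta$-orbit of $\theta+\ev(A)$ at a $k$-point $(x,s)$ of $X_S$ is gauge invariant.

We say that the residue at $(x,s)$ has \emph{type} $\tau\in\ft_{\mathbb F_p}$ if this orbit contains $\theta+\tau$. Thus $\tau$ and $\tau_1$ represent the same type when $\theta+\tau$ and $\theta+\tau_1$ are $L_\theta$-conjugate. This is the gauge equivalence of residues in \cite[\S 4.4]{LS}. For $\theta=0$ it is ordinary conjugacy in $\fg$.

\begin{prop}\label{standard}
Let $E$ be a $p$-flat tame $\cP_\bth$-local system on $X_S$, and let $(x,s)$ be a $k$-point of $X_S$.
\begin{enumerate}
\item If $x\notin D$, then $E$ is a trivial local system on an \'etale neighborhood of $(x,s)$.
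\item If $x\in D$, then the residue at $(x,s)$ has a type. For any representative $\tau$ of it, $E$ is isomorphic to $E_\tau=(\cP_\theta,\,d-\tau\frac{dz}{z})$ on an \'etale neighborhood of $(x,s)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma~\ref{slice} to $Y=E$.

For (2), trivialize the torsor \'etale locally and write the connection as $d-A\frac{dz}{z}$. Let $P_0$ be the fiber of $\cP_\theta$ at $0$, and let $A_0\in\Lie P_0$ be the value of $A$ at $(x,s)$. The group $H=P_0\rtimes\Gm$ acts on $P_0$ by left translation and rotation. By \eqref{lie}, $T\times\Gm$ is a maximal torus of $H$. Let $\partial\in\Lie\Gm$ be the generator of rotation that acts as $\delta$; it satisfies $\partial^{[p]}=\partial$.

On the fiber over $(x,s)$, the vector field $\delta_E$ is the action of $\xi=\partial-A_0\in\Lie H$. The element $\xi^{[p]}-\xi$ lies in $\Lie P_0$ and acts as $\psi_E=0$. Hence $\xi^{[p]}=\xi$, and $\xi$ is semisimple. In a linear algebraic group, every semisimple element of the Lie algebra is tangent to a torus \cite[11.8]{Bor}. So some element of $P_0(k)$ conjugates $\xi$ to $\partial-\tau$ with $\tau\in\ft$. Then $\tau^{[p]}=\tau$, which means $\tau\in\ft_{\mathbb F_p}$. We lift this element to a local section of $\cP_\theta$ and change the trivialization, so that $A_0=\tau$. In particular, the residue has type $\tau$.

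Both $E$ and $E_\tau$ are $p$-flat, hence so is $Y=\Isom(E_\tau,E)=(E\times E_\tau)/\cP_\theta$. In our trivializations, $Y=\cP_\theta$, and $\delta_Y$ is the sum of $\delta_{\cP_\theta}$ and the vector field $g\mapsto Ag-g\tau$. Both terms vanish at the point $g=1$ over $(x,s)$: the first because this point is fixed by rotation, the second because $A_0=\tau$. Lemma~\ref{slice} now gives a horizontal isomorphism $E_\tau\cong E$.

Finally, suppose that $\theta+\tau_1=\Ad(l)(\theta+\tau)$ with $l\in L_\theta(k)$. Then $g=z^{-\theta}lz^\theta$ lies in $\cP_\theta(k[z])$ by Lemma~\ref{points}, and $g*\tau=\tau_1$ by \eqref{gauge}. So $E_\tau\cong E_{\tau_1}$.
\end{proof}

\section{The Global Correspondence}\label{global}

\subsection{Twisting}
Fix $b\in B(S)$ and $c\in\cO(S)$. We say that a tame $J_b$-local system $P$ has \emph{parameter} $c$ if $\psi_P=c\sigma_b$. A pair $(E,\Psi)$ over $b$, as in Lemma~\ref{action}, has \emph{parameter} $c$ if $\psi_E=c\Psi$. Thus $\cA$ and $\cX$ classify the objects with parameter $0$, while $\cH$ and $\Loc_{\cP_\bth}$ classify those with parameter $1$.

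\begin{lem}\label{twist}
Let $P$ and $(E,\Psi)$ have parameters $c$ and $c_1$. Then $P\otimes E:=P\times^{J_b}E$ is naturally a pair over $b$ with parameter $c+c_1$. Parameters also add under the product of $J_b$-local systems. These products are associative, and $P$ has an inverse $P^{-1}$ with parameter $-c$.
\end{lem}

\begin{proof}
By Lemma~\ref{action}, the action of $J_b$ on $E$ is horizontal, commutes with $\cP_\bth$ and fixes $\Psi$. So the connection on $P\times E$ and the section $\Psi$ descend to the $\cP_\bth$-torsor $P\otimes E$. The section $\Psi$ remains horizontal, with the same image under $\chi$. The $p$-curvature $(\psi_P,\psi_E)$ of $P\times E$ descends to
\[
da_\Psi(\psi_P)+\psi_E=(c+c_1)\Psi.
\]
The same argument applies when $E$ is a $J_b$-local system. Associativity is that of contracted products, and $P^{-1}$ is $P$ with the inverse action.
\end{proof}

\subsection{The Stack $\cH$}

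\begin{prop}\label{torsor}
The morphism $\cH\to B$ is smooth and surjective.
\end{prop}

\begin{proof}
Let $\widetilde\cH\to B\times\mathbb A^1$ be the stack whose fiber over $(b,c)$ classifies tame $J_b$-local systems with parameter $c$. Torsors under a smooth affine group scheme on $X\times B$ form an algebraic stack, locally of finite type over $B$ \cite[Theorems 1.2, 1.3]{HR}. Connections on a given torsor are the sections of an affine bundle over a projective curve, and prescribing the $p$-curvature is a closed condition. So $\widetilde\cH$ is algebraic and locally of finite type.

\emph{Smoothness.} We check the infinitesimal criterion for $\widetilde\cH\to B\times\mathbb A^1$. Let $S_0\subseteq S$ be defined by an ideal $I$ with $I^2=0$. Let $(b,c)$ be an $S$-point of $B\times\mathbb A^1$, and take an object of $\widetilde\cH$ above its restriction to $S_0$. Put $N=I\cdot\Lie J_b$, and cover $X$ by two charts $U_1,U_2$. Since $H^2(X_S,N)=0$, the torsor lifts to a torsor $P$ on $X_S$. Since $U_i\times S$ is affine, the connection lifts to a connection $\nabla_i$ on $P$ over $U_i\times S$.

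The Lie algebra of $J_b$ is commutative, and $u^{[p]}=0$ for $u\in N$. So Jacobson's formula for the $p$-th power of a sum gives
\begin{equation}\label{jacobson}
\psi\Bigl(\nabla_i+u\frac{dz}{z}\Bigr)=\psi(\nabla_i)+\delta^{p-1}u-u\qquad(u\in N).
\end{equation}
The error $e_i=\psi(\nabla_i)-c\sigma_b$ is a section of $N$ with $\delta e_i=0$. By \eqref{jacobson}, replacing $\nabla_i$ by $\nabla_i+e_i\frac{dz}{z}$ removes it.

On the overlap, we now have $\nabla_2=\nabla_1+u\frac{dz}{z}$ with $u\in N$. The two $p$-curvatures agree, so \eqref{jacobson} gives $u=\delta v$, where $v=\delta^{p-2}u$. The automorphism $1-v$ of $P$ is trivial over $S_0$ and carries $\nabla_1$ to $\nabla_2$. Regluing $P$ by this automorphism gives the required lift. So $\widetilde\cH$ is smooth over $B\times\mathbb A^1$, and its restriction $\cH$ to $c=1$ is smooth over $B$.

\emph{Surjectivity.} Fix $b\in B(k)$, and let $\Sigma\subseteq k$ be the set of parameters of tame $J_b$-local systems. It is Zariski open, because smooth morphisms are open. It contains $0$, by the trivial local system, and it is closed under addition by Lemma~\ref{twist}. The nonempty open sets $\Sigma$ and $1-\Sigma$ meet. Hence $1\in\Sigma+\Sigma\subseteq\Sigma$.
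\end{proof}

\begin{thm}\label{main}
The stack $\cH$ is an $\cA$-torsor, and $(P,E)\mapsto P\otimes E$ induces an isomorphism of $B$-stacks
\[
\cH\times^{\cA}\cX\xrightarrow{\ \sim\ }\Loc_{\cP_\bth}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{twist}, the Picard stack $\cA$ acts on $\cH$ and on $\cX$, and twisting gives an $\cA$-balanced morphism $\cH\times_B\cX\to\Loc_{\cP_\bth}$. Both assertions are \'etale local on $B$. A smooth surjection has sections \'etale locally, so by Proposition~\ref{torsor} we may assume that $\cH$ has a section $P$. Then $P\otimes-$ gives isomorphisms $\cA\to\cH$ and $\cX\to\Loc_{\cP_\bth}$, with inverse $P^{-1}\otimes-$. The first shows that $\cH$ is a torsor, and identifies $\cH\times^\cA\cX$ with $\cX$. Under this identification, the morphism of the theorem is the second.
\end{proof}

\subsection{The Higgs Side}

\begin{prop}\label{structure}
The substacks $\cX_\bta$ are open and closed in $\cX$, and they partition it as $\bta$ runs over representatives of the residue types. There are isomorphisms of $B$-stacks
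\[
\cX_\bta\cong\Hig_{G'_{\bth+\bta}}(X').
\]
\end{prop}

\begin{proof}
By Proposition~\ref{standard}, the type at $(x,s)$ of a $p$-flat family exists and is locally constant in $s$. This gives the partition.

Around each $x\in D$, take a chart containing no other point of $D$. Glue $E_{\tau_x}$ on this chart to the trivial local system on $X\setminus D$, using the gauge transformation $z^{\lambda_x}$, which satisfies $z^{\lambda_x}*0=\tau_x$. This produces a $p$-flat local system $E_\bla$ on $X$. By Proposition~\ref{standard}, the $p$-flat local systems of type $\bta$ on $X_S$ are exactly those that are \'etale locally isomorphic to $E_\bla$.

Since $z^{-\lambda_x}\cP_{\theta_x}z^{\lambda_x}=\cP_{\theta_x+\lambda_x}$, the automorphism group scheme of the torsor $E_\bla$ is $\cP_{\bth+\bla}$, with its standard connection. By Lemma~\ref{descent}, the \'etale sheaf of horizontal automorphisms of $E_\bla$ on $X_S$ is therefore
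\[
\cP'_{(\bth+\bla)/p}=G'_{\bth+\bta}.
\]
By the same lemma, the sheaf of horizontal sections of $\Ad(E_\bla)\otimes Fr^*\sL'$ is $\Lie G'_{\bth+\bta}\otimes\sL'$.

Forms of an object are equivalent to torsors under its automorphism sheaf. So $p$-flat local systems $E$ of type $\bta$ correspond to $G'_{\bth+\bta}$-torsors $E'$ on $X'_S$, by
\[
E=Fr^*E'\times^{Fr^*G'_{\bth+\bta}}E_\bla.
\]
Horizontal sections of $\Ad(E)\otimes Fr^*\sL'$ then correspond to sections of $\Ad(E')\otimes\sL'$. The construction commutes with base change in $S$. It respects the morphisms to $B$, because away from $D$ it is Frobenius pullback.
\end{proof}

\subsection{Fixing the Residues}
We finish with the refinement in \cite[\S 5.4]{LS}. The connection on $J_b$ has no poles. So for a tame $J_b$-local system $P$ and $x\in D$, the restriction of $\delta_P$ to the fiber over $x$ is an element $\eta_x\in\Lie J_b|_x$, called the \emph{residue}. Residues add under products, and $\psi_P|_x=\eta_x^{[p]}-\eta_x$.

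Let $B^{\rm ext}$ classify the tuples $(b,\{\eta_x\})$ with $\eta_x^{[p]}-\eta_x=\sigma_b|_x$. It is \'etale over $B$, since $\eta\mapsto\eta^{[p]}-\eta$ has differential $-1$. Taking residues gives a morphism $\cH\to B^{\rm ext}$. Let $\cA_0\subseteq\cA$ be the locus where all residues vanish, and let the superscript ${\rm ext}$ denote base change to $B^{\rm ext}$.

\begin{prop}\label{ext}
The stack $\cH$ is an $\cA_0^{\rm ext}$-torsor over $B^{\rm ext}$, and twisting gives an isomorphism
\[
\cH\times^{\cA_0^{\rm ext}}\cX^{\rm ext}\xrightarrow{\ \sim\ }\Loc_{\cP_\bth}\times_BB^{\rm ext}.
\]
\end{prop}

\begin{proof}
The morphism $\cH\to B^{\rm ext}$ is smooth by Proposition~\ref{torsor}, and two objects with the same image differ by an object of $\cA_0$. Once this morphism is known to be surjective, the proof of Theorem~\ref{main} applies unchanged.

Fix $b\in B(k)$. The fiber of $\cH$ over $b$ is nonempty, and two solutions of $\eta^{[p]}-\eta=\sigma_b|_x$ differ by a solution of $\eta^{[p]}=\eta$. So it suffices, given $x\in D$ and $\eta\in\Lie J_b|_x$ with $\eta^{[p]}=\eta$, to find an object of $\cA$ with residue $\eta$ at $x$ and no other poles.

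By \cite[11.8]{Bor}, $\eta$ is tangent to a torus, so $\eta=d\mu(1)$ for a cocharacter $\mu$ of $J_b|_x=J'_b|_{x'}$. The cocharacters of a smooth affine group scheme are represented by a smooth scheme \cite[XI, 4.2]{SGA3}. Hence $\mu$ extends to an \'etale neighborhood of $x'$, which we take to lie over a chart and to have a single point over $D'$. Its Frobenius pullback is a horizontal cocharacter of $J_b$ near $x$. Now glue $d+d\mu(1)\frac{dz}{z}$ to the trivial local system on $X\setminus\{x\}$ by the gauge transformation $\mu(z)^{-1}$. The result is $p$-flat and has residue $\eta$.
\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[Ba]{Ba} M. Barz, \emph{Logarithmic de Rham stacks and non-abelian Hodge theory}, arXiv:2512.04300.

\bibitem[Boa]{Boa} P. Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups \textbf{16} (2011), 27--50.

\bibitem[Bor]{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

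\bibitem[BS]{BS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015), 1--49.

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[CZ]{CZ} T.-H. Chen and X. Zhu, \emph{Non-abelian Hodge theory for algebraic curves in characteristic $p$}, Geom. Funct. Anal. \textbf{25} (2015), 1706--1733.

\bibitem[dCZ]{dCZ} M. A. de Cataldo and S. Zhang, \emph{Logarithmic non-abelian Hodge theory for curves in prime characteristic}, arXiv:2501.09850.

\bibitem[Gr]{Gr} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. \textbf{23} (2016), 989--1047.

\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.

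\bibitem[Ka]{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[LL]{LL} Y. H. J. Lam and D. Litt, \emph{$p$-Curvature and non-abelian cohomology}, arXiv:2601.07933.

\bibitem[LS]{LS} M. Li and H. Sun, \emph{Tame parahoric nonabelian Hodge correspondence in positive characteristic over algebraic curves}, arXiv:2109.00850.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[Ng]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem[OV]{OV} A. Ogus and V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007), 1--138.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. \textbf{152}, Springer, 1970.

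\bibitem[Sh1]{Sh1} S. Shen, \emph{Tamely ramified geometric Langlands correspondence in positive characteristic}, Int. Math. Res. Not. (2024).

\bibitem[Sh2]{Sh2} S. Shen, \emph{Non-abelian Hodge correspondence for semistable parabolic connections on curves in positive characteristic}, arXiv:2611.18317.

\bibitem[Si]{Si} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[St]{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

\end{thebibliography}

\end{document}
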